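\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\begin{document}
\begin{center}
{\Large\bf A lower bound for the number of conjugacy classes\\[4pt] in terms of the composition factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{12.5cm}{\small {\sc Abstract.}
By work of H\'ethelyi and K\"ulshammer, Keller, and Mar\'oti, a prime dividing the order of a finite group with $k$ conjugacy classes is at most $k^2/4+1$. We bound all the composition factors simultaneously: the product of the class numbers of the distinct composition factors is at most $k^{3+o(1)}$. The exponent 3 is best possible.}
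\end{center}

\section{Introduction}

The number $k(G)$ of conjugacy classes of a finite group $G$ is at most the product of the class numbers of its composition factors, counted with multiplicity \cite{gallagher}. In this paper we prove an inequality in the opposite direction.

The subject goes back to Pyber, who asked for lower bounds for $k(G)$ in terms of the prime divisors of $|G|$ (see \cite{maroti16}). For a single prime $p$ the answer is $k(G)\geq 2\sqrt{p-1}$. This was proved by H\'ethelyi and K\"ulshammer \cite{hk} for solvable groups, by Keller \cite{keller07} for all groups when $p$ is large, and by Mar\'oti \cite{maroti16} in general. Better bounds hold under further assumptions: $k(G)\geq cp$ if $p^2$ divides $|G|$ (Mar\'oti and Simion \cite{ms}), and $k(G)\geq cp/\log p$ if $p$ divides the index of the Fitting subgroup (Keller and Moret\'o \cite{km}).

All of these results concern one prime at a time. It is natural to ask whether the contributions of different primes, or more generally of different composition factors, multiply. For solvable groups they do, with a small unspecified exponent, because $k(G)\geq|G:\Phi(G)|^\beta$ for an absolute $\beta>0$ by another theorem of Keller \cite{keller11}. The symmetric groups show that this theorem fails in general. Its substitute for arbitrary groups \cite{pyber,keller11,bmt} bounds $\log|G:\Phi(G)|$ by a constant times $(\log k(G))^{3+\epsilon}$, and gives nothing polynomial. We obtain a polynomial bound for all finite groups, with the optimal exponent.

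{\bf Theorem A.} {\it For every $\epsilon>0$ there is a constant $C$ with the following property. If $S_1,\ldots,S_r$ are pairwise non-isomorphic composition factors of a finite group $G$, then
\[k(S_1)\cdots k(S_r)\ \leq\ C\,k(G)^{3+\epsilon}.\]
The number $3$ cannot be replaced by a smaller one.}

See \ref{main}. Cyclic factors are included, a factor of order $p$ contributing $p$. Repeated factors cannot be allowed, since for a fixed simple group $S$ the group $S\wr\Sym(n)$ has only $2^{O(\sqrt n)}$ classes.

Theorem A answers Pyber's question for an arbitrary set of primes, up to a bounded power. The least class number of a group with prescribed prime divisors lies between $\kappa^{1/3-o(1)}$ and $\kappa$, where $\kappa$ is the least class number of a direct product of simple groups with these prime divisors (see \ref{primes}).

The exponent arises as $2+1$, and both summands are optimal.

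{\bf Theorem B.} {\it For every $\epsilon>0$ there is a constant $C$ such that the following hold for all finite groups $G$.

(a) The product of the primes dividing $|F(G)|$ is at most $C\,k(G)^{2+\epsilon}$.

(b) The product of the class numbers of pairwise non-isomorphic composition factors of $G/F(G)$ is at most $C\,k(G)^{1+\epsilon}$.}

See \ref{bottom} and \ref{top}. Part (a) is a simultaneous form of the H\'ethelyi--K\"ulshammer bound, and part (b) of the Keller--Moret\'o bound. In particular, if $V$ is any finite $G$--module and $m$ is the product of the primes dividing $|V|$, then $k(GV)\geq m^{1/2-o(1)}$.

As in \cite{keller07,maroti16}, we pass from irreducible modules to primitive ones, and as in \cite{pyber,bmt} we control permutation groups through their orbits on subsets. The difficulty is that the losses in these reductions, harmless for one prime, accumulate over many. We show that a large loss is paid for either by many orbits or by a large nonabelian chief factor, and that one chief factor cannot be responsible for many losses (see \ref{share}). The proof depends on the Classification of Finite Simple Groups.

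Two limitations should be stated. For a single prime, the $\epsilon$ makes our bounds slightly weaker than those of \cite{maroti16,km}. Also, as multiplicities are ignored, we obtain no improvement of the lower bounds for $k(G)$ in terms of $|G|$ (Brauer's Problem 3).

Notation: Groups are finite, and $\log$ means $\log_2$. We write $F(G)$, $F^*(G)$ and $\Phi(G)$ for the Fitting, generalized Fitting and Frattini subgroups, and $\Mult(S)$ for the Schur multiplier. If $G$ acts on $\Omega$, then $G^\Omega$ is the induced permutation group and $n(G,\Omega)$ the number of orbits. For a permutation group $P$, the number of orbits on subsets is $\sigma(P)$. The product of the primes dividing $n$ is $\rad(n)$.

\section{Results and proofs}

We use without comment that $k(G/N)\leq k(G)$ for $N\unlhd G$, and that
\[k(H)/|G:H|\ \leq\ k(G)\ \leq\ |G:H|\,k(H)\]
for $H\leq G$ (see \cite{gallagher}).

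The following conventions apply throughout. We fix a sufficiently small $\delta>0$, let $k$ be large in terms of $\delta$, and put
\[\lambda=\log k,\qquad \theta=\lambda^\delta .\]
Then $G$ denotes an arbitrary group with $k(G)\leq k$. The constants in $O(\cdot)$ are absolute, as are the positive constants called $c$. The symbol $o(\cdot)$ refers to $k\to\infty$ with $\delta$ fixed, and is uniform in $G$. Note that $\delta\lambda\geq\sqrt\lambda\geq\theta$.

We begin with the results that we quote.

\begin{theo}\label{quoted}
(a) {\rm \cite[Theorem 1]{bp}} Let $t\geq5$. If a permutation group $P$ of degree $n$ has no composition factor $A_m$ with $m>t$, then $\sigma(P)\geq2^{cn/t}$.

(b) {\rm \cite[Corollary 1.1]{maroti02}} A primitive group of degree $d$ not containing $A_d$ has order at most $50d^{\sqrt d}$.

(c) {\rm (A case of \cite[Theorem 5.2A]{dm}.)} For large $t$, a subgroup of $A_t$ of index less than $2^{\sqrt t}$ has a composition factor $A_{t'}$ with $t'\geq t-\sqrt t$.
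\end{theo}

\begin{lem}\label{simple}
(a) The sum of $\log k(S)$ over all simple groups $S$ with $k(S)\leq x$, including the cyclic ones, is $O(x)$.

Now let $S$ be nonabelian simple.

(b) The number $|\Out S|\,|\Mult S|$ is $O(\log^3k(S))$, and its prime divisors are $O(\log k(S))$. It is bounded unless $S$ is of Lie type.

(c) If $S$ is of Lie type, then its proper subgroups have index at least $k(S)^c$, and $S$ is not a section of $\Sym(n)$ for $n<k(S)^c$.

(d) Suppose that $S$ has a nontrivial projective representation of degree $e$ in characteristic $p$. If $S$ is of Lie type in characteristic $p$, then $\log|S|=O(e\log k(S))$. If $S=A_t$ with $t\geq9$, then $t\leq e+2$. In all other cases $\log|S|=O(\log^2e)$.
\end{lem}
\begin{proof}
Let $S$ be of Lie type, of untwisted rank $\rho$ and with field parameter $q$ (the square root of the field size for Suzuki and Ree groups). Let $d\leq\rho+1$ be the order of the centre of the simply connected version. By \cite[Theorem 1.1]{fg},
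\[q^\rho/d\ \leq\ k(S)\ \leq\ 27.2\,q^\rho .\]
So $\log k(S)$ has the order of $\rho\log q$, while $\log|S|=O(\rho^2\log q)$. For alternating groups, $\log k(A_t)$ has the order of $\sqrt t$.

In (a), the cyclic groups and the groups ${\rm PSL}_2(q)$ contribute $O(x)$ by Chebyshev's estimate, and there are only $O(x^{2/3})$ other groups. Part (b) follows from the tables in \cite[\S5.1]{kl}. By \cite{ls}, a nontrivial projective representation of a group of Lie type outside its defining characteristic has degree at least $k(S)^c$. This gives (c), because a simple section of $\Sym(n)$ has a proper subgroup of index at most $n$. It also gives the last case of (d). The other two cases follow from the minimal degrees in \cite[5.3.7 and 5.4.13]{kl}.
\end{proof}

\begin{lem}\label{size}
We have $\log|G:F(G)|\leq\lambda^4$, and $\log|X|\leq\lambda^4$ for every chief factor $X$ of $G$.
\end{lem}
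\begin{proof}
Let $R$ be the solvable radical. By \cite[Theorem 2.1]{bmt} we have $\log|G:R|=O(\lambda^{7/2})$, and by \cite[Theorem B]{keller11} we have $|R:\Phi(R)|^\beta\leq k(R)\leq k|G:R|$. As $\Phi(R)\leq F(G)$, it follows that $\log|G:F(G)|=O(\lambda^{7/2})$. Finally, $F(G)$ centralizes $X$ and $G$ has at most $k$ orbits on $X$, so $|X|\leq k|G:F(G)|$.
\end{proof}

Our first step is to see how much a nonabelian chief factor multiplies the class number. For $t\geq7$ let $g(t)$ be the number of irreducible characters of $A_t$ that extend to ${\rm Aut}(A_t)=\Sym(t)$. This is half the number of partitions of $t$ that are not self-conjugate. By the Hardy--Ramanujan formula, $\log g(t)$ and $\log k(A_t)$ are asymptotic to the same constant multiple of $\sqrt t$. For a chief factor $X\cong S^n$ with $S$ simple, put
\[\gamma(X)=\begin{cases}1&\mbox{if $S$ is abelian,}\\ g(t)&\mbox{if $S=A_t$ with $t\geq7$,}\\ \max\{1,\ k(S)/(n|\Out S|)^2\}&\mbox{otherwise.}\end{cases}\]

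\begin{lem}\label{gain}
Every group $Y$ satisfies $k(Y)\geq|Y:Y'|\prod_X\gamma(X)$, where $X$ runs through the factors of a chief series of $Y$.
\end{lem}
\begin{proof}
By the Jordan--H\"older theorem we may take the series through $Y'$. It then suffices to show that $k(Y)\geq\gamma(X)k(Y/X)$ when $X\cong S^n$ is a nonabelian minimal normal subgroup.

Suppose that $S=A_t$ with $t\geq7$. If $\chi\in{\rm Irr}(S)$ extends to ${\rm Aut}(S)$, then $\chi\times\cdots\times\chi$ extends to $Y$ by \cite[Lemma 5]{bclp}. By Gallagher's theorem it lies under $k(Y/X)$ irreducible characters of $Y$. Different $\chi$ give different $Y$--invariant characters of $X$, and the claim follows.

Otherwise let $T$ be a simple factor of $X$, and put $D=T\times C_Y(T)$. Then $X\leq D$, the index $j=|Y:D|$ is at most $n|\Out S|$, and $D/X$ is a quotient of $C_Y(T)$. Hence
\[k(Y)\ \geq\ k(S)k(C_Y(T))/j\ \geq\ k(S)k(D/X)/j\ \geq\ k(S)k(Y/X)/j^2.\qedhere\]
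\end{proof}

Call a simple group $S$ {\it heavy} if it is of Lie type and $\log k(S)\geq\sqrt\theta$. For a chief factor $S^n$ of $G$ we have $n|\Out S|\leq\lambda^{O(1)}$ whenever $S$ is nonabelian, by \ref{simple}(b) and \ref{size}. So \ref{gain} gives the following bounds for sums over a chief series of $G$:
\begin{equation}\label{budget}
\sum_{X\cong A_t^n,\ t\geq7}\sqrt t=O(\lambda),\qquad\quad\sum_{X\cong S^n,\ S\ {\rm heavy}}\log k(S)\leq2\lambda .
\end{equation}

The next lemma limits the number of actions that can depend on the same nonabelian chief factors. It will be applied three times. We identify $G$--isomorphic chief factors. A nonabelian one occurs at most once in a chief series, as one sees by comparing centralizers.

\begin{lem}\label{share}
Let $\cal X$ be a set of nonabelian chief factors of $G$, with positive weights $b(X)$. Let $G$ act on sets $Y_i$ $(i\in I)$ with at most $k$ orbits on their product, where $1\leq\eta\leq\log|Y_i|\leq\lambda^4$. Let ${\cal X}_i$ consist of the members of $\cal X$ that occur in $G^{Y_i}$, and suppose that
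\[|G^{Y_i}|\leq|Y_i|^{2/3}\prod_{X\in{\cal X}_i}|X|,\qquad\quad\log|X|\leq b(X)\log|Y_i|\quad(X\in{\cal X}_i)\]
for all $i$. Then
\[|I|=O\Big(\Big(\frac\lambda\eta+\sum_{X\in\cal X}b(X)\Big)\log\lambda\Big).\]
\end{lem}
\begin{proof}
For $K,L\unlhd G$ we have $K/(K\cap L)\cong KL/L$. So the chief factors of $G/(K\cap L)$, with multiplicity, are among those of $G/K$ and $G/L$ taken together. It follows that for $J\subseteq I$ the group induced by $G$ on $\prod_{i\in J}Y_i$ has order at most $\prod_{i\in J}|Y_i|^{2/3}\cdot\prod_X|X|$, where $X$ runs once through $\bigcup_{i\in J}{\cal X}_i$. As there are at most $k$ orbits,
\[\frac13\sum_{i\in J}\log|Y_i|\ \leq\ \lambda+\sum_X\log|X|.\]
Take $J=\{i:y\leq\log|Y_i|<2y\}$ with $y\geq\eta$. Then $|J|y/3\leq\lambda+2y\sum_{\cal X}b(X)$, so that $|J|\leq3\lambda/\eta+6\sum_{\cal X}b(X)$. Since $O(\log\lambda)$ such sets cover $I$, the lemma follows.
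\end{proof}

We turn to permutation groups with few orbits on subsets.

\begin{lem}\label{perm}
Let $G$ act on $\Omega$ with $\sigma(G^\Omega)\leq k$.

(a) The sum of $\log|S|$ over the isomorphism types of non-alternating composition factors $S$ of $G^\Omega$ is $o(\lambda)$.

(b) If all orbits have length at most $\lambda^4$, then only $o(\lambda/\log\lambda)$ of them have length at least $\theta$.
\end{lem}
\begin{proof}
(a) Let $P$ be transitive with a block system $\Delta$, and let $P_0$ be the group induced on a block $B$ by its stabilizer. Given nonempty sets $\Gamma\subseteq\Delta$ and $B_0\subseteq B$, choose a $P$--image of $B_0$ in each block belonging to $\Gamma$. The orbit of the union of these images determines the $P$--orbit of $\Gamma$ and the $P_0$--orbit of $B_0$. Thus
\[\sigma(P)-1\geq(\sigma(P^\Delta)-1)(\sigma(P_0)-1).\]
Each composition factor of $P$ occurs in $P^\Delta$ or in $P_0$. For an intransitive group, $\sigma$ is at least the product of its values on the orbits. By induction there are primitive groups $P_j$, of degrees $d_j$, such that $\prod_j(\sigma(P_j)-1)\leq k$ and each composition factor of $G^\Omega$ occurs in some $P_j$.

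Fix $\epsilon>0$. By \ref{quoted}(b) and $\sigma(P_j)\geq2^{d_j}/|P_j|$, there is $D$ such that $|P_j|\leq(\sigma(P_j)-1)^\epsilon$ whenever $d_j>D$ and $P_j$ does not contain $A_{d_j}$. These groups contribute at most $\epsilon\lambda$. The non-alternating composition factors of the other $P_j$ have order bounded in terms of $D$. This proves (a).

(b) Let $\Omega_i$ run through the orbits of length at least $\theta$. Since $\prod_i\sigma(G^{\Omega_i})\leq k$, at most $\lambda/\theta^{1/20}$ of them satisfy $\log\sigma(G^{\Omega_i})\geq|\Omega_i|^{1/20}$. Consider one of the others, of length $n$. By \ref{quoted}(a), $G^{\Omega_i}$ has a composition factor $A_t$ with $t\geq n^{9/10}$.

Choose a block system $\Sigma_i$ of $\Omega_i$, possibly consisting of singletons, with as few blocks as possible such that $A_t$ occurs in $G^{\Sigma_i}$. Partition $\Sigma_i$ into $v\geq1$ minimal blocks of size $d\geq2$, and let $K$ be the kernel of $G^{\Sigma_i}$ on these blocks. Then $A_t$ occurs in $K$, and hence in the primitive group induced on a block. As $d\leq t^{10/9}$, we have $t!/2>50d^{\sqrt d}$. So this primitive group contains $A_d$, whence $d=t$ and $v\leq t^{1/9}$.

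The group $X=K\cap A_t^v$ contains $K'$ and is therefore subdirect in $A_t^v$. Thus it is a direct product of diagonal copies of $A_t$, which $G$ permutes transitively. So $X$ is a chief factor, and its index in $G^{\Sigma_i}$ is at most $2^vv!\leq2^{2tv/3}$.

Now let $Y_i$ be the power set of $\Sigma_i$, so that $\log|Y_i|=tv$. Let $\cal X$ consist of the chief factors $A_m^a$ with $m\geq\theta^{9/10}$, each with weight $\log m$. We have $\log|X|\leq tv\log t$, and any other member of ${\cal X}_i$ has order less than $|Y_i|$. Hence \ref{share} applies with $\eta=\theta^{9/10}$. By (\ref{budget}) the weights sum to $O(\lambda/\theta^{2/5})$, and (b) follows.
\end{proof}

We can now deal with the nonabelian composition factors. Let $\nu$ be the sum of $\log k(S)$ over the isomorphism types of nonabelian composition factors $S$ of $G$. The next result shows that their contribution multiplies with that of any abelian quotient of a subgroup of small index.

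\begin{theo}\label{nonab}
For every subgroup $U$ of $G$,
\[\log|U:U'|+\nu\ \leq\ (1+O(\delta))\lambda+O(\log|G:U|).\]
In particular $\nu=O(\lambda)$.
\end{theo}
\begin{proof}
Let $R$ be the solvable radical and $\Omega$ the set of simple factors of the socle of $G/R$. Each subset of $\Omega$ is the support of an element of the socle, so $\sigma(G^\Omega)\leq k$. Outer automorphism groups of simple groups are solvable, so each nonabelian composition factor of $G$ is isomorphic to a member of $\Omega$ or occurs in $G^\Omega$.

Among the isomorphism types $S$ of nonabelian composition factors with $k(S)\geq\delta\lambda$, let $\cal A$ be the set of alternating ones, and $\cal L$ the set of those of Lie type represented in $\Omega$. By \ref{simple}(a) and \ref{perm}(a),
\begin{equation}\label{nu}
\nu\ \leq\sum_{S\in{\cal A}\cup{\cal L}}\log k(S)+O(\delta\lambda).
\end{equation}
Choose representatives $T_1,\ldots,T_l\in\Omega$ of $\cal L$, and put $U_1=U\cap\bigcap_jN_G(T_j)$ and $w=|G:U_1|$. Since $l\log\lambda\leq2\nu$, we get from \ref{size} and \ref{perm}(b) that
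\begin{equation}\label{w}
\log w\ \leq\ \log|G:U|+l\log\theta+o(\lambda)\ \leq\ \log|G:U|+2\delta\nu+o(\lambda).
\end{equation}

We look for chief factors of $U_1$. Let $M_j/R=T_1\times\cdots\times T_j$. The groups $U_1\cap M_j$ are normal in $U_1$, and $(U_1\cap M_j)/(U_1\cap M_{j-1})$ embeds in $T_j$ with some index $v_j$, where $\prod_jv_j\leq w$. If $v_j>1$, then $\log k(T_j)=O(\log v_j)$ by \ref{simple}(c). If $v_j=1$, then $U_1$ has a chief factor $X\cong T_j$, and $\log\gamma(X)\geq(1-o(1))\log k(T_j)$ by \ref{simple}(b).

Next fix a chief series of $G$, and for each $A_t\in\cal A$ choose a factor $N/M\cong A_t^n$ in it. The group $(U_1\cap N)/(U_1\cap M)$ embeds in $N/M$ with some index $w_t$, where $\prod_tw_t\leq w$. If $w_t\geq2^{\sqrt t}$, then $\log k(A_t)=O(\log w_t)$. Otherwise we project to one coordinate and apply \ref{quoted}(c). We find a chief factor $X$ of $U_1$ between $U_1\cap M$ and $U_1\cap N$ which is a power of $A_{t'}$ with $t'\geq t-\sqrt t$. Then $\log\gamma(X)\geq(1-o(1))\log k(A_t)$.

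The chief factors of the first kind are not isomorphic to those of the second, so by the Jordan--H\"older theorem they all occur in one chief series of $U_1$. Also $|U_1:U_1'|\geq|U:U'|/w$. Thus \ref{gain} gives
\[\lambda+\log w\ \geq\ \log k(U_1)\ \geq\ \log|U:U'|+(1-o(1))\sum_{S\in{\cal A}\cup{\cal L}}\log k(S)-O(\log w).\]
With (\ref{nu}) and (\ref{w}) this becomes
\[\log|U:U'|+(1-O(\delta))\nu\ \leq\ (1+O(\delta))\lambda+O(\log|G:U|).\]
The case $U=G$ shows that $\nu=O(\lambda)$, and the assertion follows.
\end{proof}

For the cyclic factors we need the standard description of primitive linear groups. Let $H$ be a primitive irreducible linear group on a finite vector space $W$ over $GF(p)$. Choose a maximal subfield $GF(q)$ of $\End(W)$ normalized by $H$, and write
\[q=p^f,\qquad |W|=q^e.\]
Let $H^0$ be the centralizer of this field in $H$, so that $|H:H^0|$ divides $f$, and let $Z=H\cap GF(q)^\times$. Let $E$ be the product of the components of $H^0$, and let $S_1,\ldots,S_u$ be their simple quotients.

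\begin{lem}\label{prim}
(a) For each prime $s$ we have $|O_s(H^0):O_s(Z)|=s^{2a_s}$ with an integer $a_s\geq0$. Each $S_j$ has a nontrivial projective representation in characteristic $p$, of degree $e_j\geq2$, such that
\[\prod_ss^{a_s}\prod_je_j\leq e.\]

(b) We have $EZ/Z\cong S_1\times\cdots\times S_u$, and $|H^0:EZ|$ divides $u!\,D\prod_j|\Out S_j|$, where
\[D=\prod_ss^{2a_s}|\Sp_{2a_s}(s)|\leq2^{5\log^2e}.\]

(c) If a sufficiently large prime $\ell$ divides $D$, then $n(H,W)\geq2^{\ell/3}$.

(d) If $H$ has a composition factor of prime order $\ell$, and $\ell$ does not divide $f\,u!\,D\prod_j|\Out S_j||\Mult S_j|$, then $H^0$ has a quotient of order $\ell$.
\end{lem}
\begin{proof}
Let $A\leq H^0$ be abelian and normal in $H$. The algebra generated by $A$ and $GF(q)$ is commutative and $H$--invariant. Its radical is zero since $H$ is irreducible, and it has no proper idempotent since $H$ is primitive. So it is a field, and $A\leq Z$. In particular $Z(F^*(H^0))=Z$.

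All characteristic abelian subgroups of $O_s(H^0)$ are therefore cyclic and central. By P.~Hall's theorem \cite[III.13.10]{huppert}, $O_s(H^0)$ is $O_s(Z)$ or the central product of $O_s(Z)$ with an extraspecial group. Its faithful absolutely irreducible representations have degree $s^{a_s}$. As $W$ is homogeneous for $F^*(H^0)$, each absolutely irreducible constituent of this group is faithful. Such a constituent has degree at most $e$ and is a tensor product over the $O_s(H^0)$ and the components. This proves (a).

The group $H^0/Z$ acts faithfully on $F^*(H^0)$, centralizing $Z$ and permuting the components. The automorphisms of $O_s(H^0)$ that centralize $O_s(Z)$ preserve the commutator form, so they form a group of order dividing $s^{2a_s}|\Sp_{2a_s}(s)|\leq s^{5a_s^2}$. The automorphism group of a component embeds in that of its simple quotient. This gives (b).

In (c) we have $\ell\leq y+1$, where $y=s^{a_s}$ for some $s$. Let $W_0$ be an irreducible $GF(p)O_s(H^0)$--submodule of $W$, with endomorphism field $GF(q_0)$. It is faithful, and $|W_0|=q_0^y$. The normalizer of $O_s(H^0)$ in ${\rm GL}(W_0)$ has order at most $q_0^2\,2^{5\log^2y}$, the factor $q_0^2$ accounting for scalars and field automorphisms. An element of $H$ that maps a nonzero vector of $W_0$ into $W_0$ stabilizes $W_0$. Hence
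\[n(H,W)\geq q_0^{y-2}\,2^{-5\log^2y}\geq2^{\ell/3}\]
for large $\ell$.

In (d), part (b) shows that $\ell$ divides $|Z|$ but neither $|H^0:EZ|$ nor $|E\cap Z|$. So $H^0/E$ has a nontrivial central Sylow $\ell$--subgroup, and Burnside's transfer theorem applies.
\end{proof}

We now set up the notation for the remaining proofs. Let $V_i$ $(i\in I)$ be abelian minimal normal subgroups of $G$ whose product is direct, and put $G_i=G/C_G(V_i)$. Write $V_i$ as a direct sum of $n_i$ subspaces permuted transitively by $G$, with $n_i$ maximal, and let $W_i$ be one of them. The stabilizer of $W_i$ induces a primitive irreducible group $H_i$ on it. We use the notation of \ref{prim} for $H_i$, with a subscript $i$ when needed. Let $U_i$ be the inverse image of $H_i^0$ in the stabilizer. By \ref{size},
\[|G:U_i|\leq n_if_i,\qquad n_ie_if_i\leq\lambda^4.\]
It follows from \ref{prim}(b), \ref{simple}(b) and \ref{size} that
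\begin{equation}\label{outer}
\log|H_i:E_iZ_i|=O(\log^2\lambda).
\end{equation}

Let $\Omega$ be the set of all the subspaces, for all $i$. By considering supports of vectors we see that $\sigma(G^\Omega)\leq k$.

The kernel of $G_i$ on its $n_i$ subspaces is a subdirect product of $n_i$ copies of a normal subgroup $J_i$ of $H_i$, and $H_i/J_i$ is a section of $\Sym(n_i)$. This has two consequences.
\begin{itemize}
\item[(i)] The multiplicity of a simple group as a composition factor of this kernel is at most $n_i$ times its multiplicity in $H_i$.
\item[(ii)] Each composition factor of $H_i$ is a composition factor of $G$ or a section of $\Sym(n_i)$.
\end{itemize}
Let $\cal S$ be a class of nonabelian simple groups, and let $h_i$ be the product of the orders of the composition factors of $G_i$ outside $\cal S$, with multiplicity. By (i) and (\ref{outer}),
\begin{equation}\label{rest}
\log h_i\ \leq\ n_i\Big(\log q_i+O(\log^2\lambda)+\sum_{S_j\notin\cal S}\log|S_j|\Big).
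\end{equation}

Finally, $U=\bigcap_{i\in I}U_i$ contains $\prod_iW_i$ as a normal subgroup. If $\overline U$ is the group that $U$ induces on it, then
\begin{equation}\label{orbits}
\prod_{i\in I}|W_i|\ \leq\ k(U)\,|\overline U| .
\end{equation}
The point of the next lemma is that $U$ has small index.

\begin{lem}\label{index}
All but $o(\lambda/\log\lambda)$ of the indices $i$ satisfy $n_i<\theta$ and $f_i<\theta$. Consequently
\[\log\Big|G:\bigcap_{i\in I}U_i\Big|\ \leq\ 2\delta|I|\log\lambda+o(\lambda).\]
\end{lem}
\begin{proof}
The second assertion follows from the first, since $n_if_i\leq\lambda^4$. For the $n_i$ we use \ref{perm}(b). So we may assume that $f_i\geq\theta$ for all $i$, and we have to bound $|I|$. We treat separately the indices with $e_i=1$ and those with $e_i\geq2$.

If all $e_i=1$, then $\overline U$ is abelian and $|\overline U|\leq k(U)$. As $k(U)\leq k\lambda^{4|I|}$, we get from (\ref{orbits}) that $\theta|I|\leq2\lambda+8|I|\log\lambda$. Thus $|I|\leq3\lambda/\theta$.

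Now let all $e_i\geq2$. We apply \ref{share} with $Y_i=V_i$ and $\eta=\theta$, taking for $\cal X$ the chief factors $S^a$ with $S$ heavy. By \ref{simple}(d), each $S_j$ that is not heavy satisfies $\log|S_j|=O(e_j\sqrt\theta)$, and $\sum_je_j\leq e_i$ by \ref{prim}(a). Since $\log q_i\geq\theta$, formula (\ref{rest}) for the class of heavy groups gives
\[\log h_i\ \leq\ n_i\big(\log q_i+O(e_i\sqrt\theta)\big)\ \leq\ \tfrac23\,n_ie_i\log q_i\ =\ \tfrac23\log|V_i| .\]
This is the first hypothesis of \ref{share}.

For the second, let $X\cong S^a$ belong to ${\cal X}_i$. By \ref{simple}(c), $S$ is not a section of $\Sym(n_i)$, and by (\ref{outer}) it does not occur in $H_i/E_iZ_i$. So (i) and \ref{simple}(d) yield
\[\log|X|\ \leq\ n_i\sum_{S_j\cong S}\log|S_j|\ =\ O(n_ie_i\log k(S)).\]
We may therefore take $b(X)=O(\log k(S)/\theta)$. By (\ref{budget}) these weights sum to $O(\lambda/\theta)$, and so $|I|=O(\lambda\log\lambda/\theta)$.
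\end{proof}

We are ready to prove the two parts of Theorem B. In each it suffices to obtain the exponent up to $O(\delta)$ under our conventions. One then chooses $\delta$ small in terms of $\epsilon$, and takes for $k$ the larger of $k(G)$ and a constant depending on $\delta$.

\begin{theo}\label{top}
The sum of $\log k(S)$ over the isomorphism types of composition factors $S$ of $G/F(G)$ is at most $(1+O(\delta))\lambda$.
\end{theo}
\begin{proof}
We may assume that $\Phi(G)=1$. Then $F(G)$ is a direct product of minimal normal subgroups $V_i$, and $F^*(G)=F(G)\times L$, where $L$ is a direct product of nonabelian simple groups. As $C_G(F^*(G))=F(G)$, each composition factor of $G/F(G)$ occurs in $G/C_G(L)$ or in some $G_i$.

The nonabelian factors contribute $\nu$, so we consider factors of prime order $\ell$. Call a set of primes negligible if the sum of their logarithms is $O(\delta\lambda)$. The primes below $\delta\lambda$ are negligible, so assume that $\ell\geq\delta\lambda$.

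Let $Q$ be the product of $|\Out S||\Mult S|$ over the isomorphism types of nonabelian composition factors of $G$. By \ref{simple}(b) and $\nu=O(\lambda)$ we have $\log Q=o(\lambda)$, so the prime divisors of $Q$ are negligible. By \ref{perm}(a), so are the prime orders of composition factors of $G^\Omega$ and of the group induced on the simple factors of $L$. This disposes of all primes occurring in $G/C_G(L)$. By (i), each remaining $\ell$ is the order of a composition factor of some $H_i$.

We go through the exceptions in \ref{prim}(d).
\begin{itemize}
\item If $\ell$ divides $f_i$, then $f_i\geq\theta$. By \ref{index} there are $o(\lambda/\log\lambda)$ such $i$. As $f_i\leq\lambda^4$, these primes are negligible.
\item The prime $\ell$ does not divide $u_i!$, because $u_i\leq\log e_i\leq4\log\lambda$.
\item If $\ell$ divides $D_i$, then $n(G,V_i)\geq n(H_i,W_i)\geq2^{\delta\lambda/3}$ by \ref{prim}(c). Since $\prod_in(G,V_i)\leq k$, there are at most $3/\delta$ such $i$. As $\log D_i=O(\log^2\lambda)$, these primes are negligible.
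\item If $\ell$ divides $|\Out S_j||\Mult S_j|$, then by \ref{simple}(b) the group $S_j$ is of Lie type with $\log k(S_j)\geq c\delta\lambda$. By \ref{simple}(c) it is not a section of $\Sym(n_i)$. So by (ii) it is a composition factor of $G$, and $\ell$ divides $Q$.
\end{itemize}

Let $m$ be the product of the primes that are still left. For each of them choose $i$ such that $U_i$ has a quotient of order $\ell$. Let $U$ be the intersection of the chosen $U_i$, and $w=|G:U|$. At most $2\log m/\log\lambda$ indices were chosen, so \ref{index} gives
\[\log w\leq4\delta\log m+o(\lambda).\]
If $\ell$ does not divide $w$, then $U$ also maps onto the quotient of order $\ell$. Hence $|U:U'|\geq m/w$, and \ref{nonab} yields
\[(1-O(\delta))\log m+\nu\ \leq\ (1+O(\delta))\lambda .\]
This proves the theorem.
\end{proof}

\begin{theo}\label{bottom}
We have $\log\rad|F(G)|\leq(2+O(\delta))\lambda$.
\end{theo}
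\begin{proof}
The primes below $\delta\lambda$ contribute $O(\delta\lambda)$. A simple group of Lie type in characteristic $p$ has at least $p/2$ classes. So the primes $p\geq\delta\lambda$ for which $G$ has such a composition factor contribute at most $\nu+o(\lambda)$.

For each remaining prime $p$ dividing $|F(G)|$, choose a minimal normal $p$--subgroup $V_p$, and use the above notation with the primes as indices. Note that $\log p\geq\frac12\log\lambda$. We first discard two small sets of primes.

Suppose that one of the groups $S_j$ of $H_p$ is of Lie type in characteristic $p$. By (ii) it is a section of $\Sym(n_p)$, so $\theta\leq p\leq n_p\leq\lambda^4$. By \ref{index} such primes contribute $o(\lambda)$.

For the other primes, \ref{prim}(a),(b) and \ref{simple}(b),(d) give an absolute constant $A\geq1$ with
\begin{equation}\label{jordan}
\log|H_p^0:Z_p|\ \leq\ A\,e_p\log e_p .
\end{equation}
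Consider those with $e_p^{2A+2}>p$. They satisfy $p\leq\lambda^{8A+8}$ and $e_p\geq\eta$, where $\eta=\lambda^{1/(4A+4)}$. We count them by \ref{share} with $Y_p=V_p$, taking for $\cal X$ the chief factors $A_t^a$ with $t\geq\lambda^{1/4}$. Let $\cal S$ be the class of these $A_t$. By \ref{simple}(d) and \ref{prim}(a),
\[\sum_{S_j\notin\cal S}\log|S_j|\ \leq\ \tfrac14e_p\log\lambda+O(\log^2\lambda)\ \leq\ (\tfrac12+o(1))\,e_p\log q_p .\]
So (\ref{rest}) gives $h_p\leq|V_p|^{2/3}$. By (\ref{jordan}),
\[\log|G_p|\ \leq\ n_p\big(\log(n_pf_pq_p)+Ae_p\log e_p\big)\ =\ O(\log|V_p|),\]
so constant weights will do. By (\ref{budget}) we have $|{\cal X}|=O(\lambda^{7/8})$. Hence there are $o(\lambda/\log\lambda)$ such primes, and they contribute $o(\lambda)$.

Let $m$ be the product of the primes that are left. We claim that each of them satisfies
\begin{equation}\label{local}
|W_p|\ \geq\ p\,e_p\,|H_p^0:Z_p| .
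\end{equation}
This is clear if $e_p=1$. If $e=e_p\geq2$, then $p^{e-1}\geq p^{e/2}\geq e^{(A+1)e}$, and the claim follows from (\ref{jordan}).

Put $U=\bigcap_{p\mid m}U_p$ and $w=|G:U|$. By \ref{index}, $\log w\leq4\delta\log m+o(\lambda)$. The group $\overline U$ is a subgroup of $\prod_pH_p^0$. Let $\overline Z=\overline U\cap\prod_pZ_p$. Taking determinants over $GF(q_p)$ in each coordinate maps $\overline U$ to an abelian group, and the kernel of this map on $\overline Z$ has order at most $\prod_pe_p$. Therefore
\[|\overline U|\ \leq\ |\overline Z|\prod_p|H_p^0:Z_p|\ \leq\ |U:U'|\prod_pe_p|H_p^0:Z_p| .\]
Together with (\ref{orbits}) and (\ref{local}) this gives $m\leq wk\,|U:U'|$. Now \ref{nonab} yields
\[(1-O(\delta))\log m+\nu\ \leq\ (2+O(\delta))\lambda .\]
Since $\log\rad|F(G)|\leq\log m+\nu+O(\delta\lambda)$, the proof is complete.
\end{proof}

The main result follows by combining the two theorems.

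\begin{cor}\label{main}
Theorems A and B hold, and the numbers $3$, $2$ and $1$ in their exponents are best possible.
\end{cor}
\begin{proof}
A composition factor of $G$ occurs in $G/F(G)$ or has prime order dividing $|F(G)|$. So the inequalities follow from \ref{top} and \ref{bottom}.

By the Bombieri--Vinogradov theorem \cite[Chapter 28]{davenport}, there is a constant $B$ with the following property. Let $y=\sqrt x/(\log x)^B$. The errors in counting the primes $p\in(x/2,x]$ with $p\equiv1\pmod\ell$, summed over $\ell\leq y$, are $O(x/\log^3x)$. The main terms, summed over the primes $\ell\in(y/2,y]$, are at least $cx/\log^2x$. So for large $x$ there are primes $\ell=x^{1/2-o(1)}$ and $p=x^{1-o(1)}$ with $\ell$ dividing $p-1$.

The Frobenius group of order $p\ell$ has $\ell+(p-1)/\ell=x^{1/2+o(1)}$ classes. Thus $p\ell$, $p$ and $\ell$ are powers of its class number with exponents $3-o(1)$, $2-o(1)$ and $1-o(1)$.
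\end{proof}

We end by returning to Pyber's question.

\begin{cor}\label{primes}
(a) For a finite set $\pi$ of primes, let $\kappa(\pi)$ be the least class number of a direct product of simple groups whose set of prime divisors is $\pi$. Every group whose set of prime divisors is $\pi$ has at least $\kappa(\pi)^{1/3-o(1)}$ classes, as $\kappa(\pi)\to\infty$.

(b) If $m$ is the product of the prime divisors $p$ of $|G|$ for which $G$ is $p$--solvable, then $k(G)\geq m^{1/3-o(1)}$ as $m\to\infty$. In particular $k(G)\geq(\rad|G|)^{1/3-o(1)}$ for solvable $G$. The exponent $1/3$ is best possible here.
\end{cor}
\begin{proof}
The direct product of the distinct composition factors of $G$ has the same prime divisors as $G$, so (a) follows from Theorem A. In (b) each prime dividing $m$ is the order of a composition factor, so Theorem A applies again. The Frobenius groups in \ref{main} show that the exponent cannot be increased.
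\end{proof}

\end{document}
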